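\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Der{\mathrm{Der}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\wt{\mathrm{wt}}
\def\B{B\mathrm{aut}_1}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}

\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{55P62, 55R35, 55P10, 13D03}
\title[Stable Realization of Classifying Spaces]{On the Stable Realization of $\pi$-finite Spaces as Classifying Spaces of Closed Manifolds}
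\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlessinger asked which rational homotopy types have the form $\B(X)$. When $X$ is required to be $\pi$-finite, many $\pi$-finite types, including all even-dimensional spheres, are known not to occur. We prove that no such obstruction survives multiplication by Eilenberg--MacLane spaces. For every simply-connected $\pi$-finite space $Y$ and every $N$, we construct a rationally elliptic closed smooth manifold $M$ with $\B(M)\simeq_\Q Y\times K$, where $K$ is an $N$-connected finite product of Eilenberg--MacLane spaces. If the fibre is only required to be $\pi$-finite, then $K$ can be taken to be a product of odd-dimensional spheres. In particular, every simply-connected rational homotopy type of finite type agrees with $\B(M)$ through any given degree, for some closed manifold $M$. The proofs solve a weight-graded form of the problem exactly, and then remove the weights by means of a Segre product.
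\end{abstract}

\keywords{Rational homotopy theory, classifying spaces, Sullivan minimal models, derivations, elliptic spaces, Segre products.}

\maketitle

\section{Introduction}

Fibrations with a prescribed fibre $X$ are classified by maps into $B{\rm aut}(X)$, the classifying space of the monoid of self-equivalences of $X$ \cite{May,St}. We study its universal cover $\B(X)$. Rational models for this space go back to Sullivan \cite{Su} and to Schlessinger and Stasheff \cite{SS}. They compute $\B(X)$ from $X$, but they do not tell us which spaces can arise. Schlessinger asked whether every simply-connected rational homotopy type does (see \cite[p.~519]{FHT}).

Most work on this question concerns $\pi$-finite spaces $X$, that is, spaces with $\dim\pi_*(X)\otimes\Q<\infty$. In this case $\B(X)$ is again $\pi$-finite. Yamaguchi \cite{Y} found the elliptic spaces whose classifying space has rank one. Lupton and Smith \cite{LS1} realized two infinite families of rank-two $H$-spaces. They also showed that $S^2$, $S^4$, $S^6$, $\mathbb CP^2$, $\mathbb CP^3$, $\mathbb CP^4$ and a certain space without positive weights have no $\pi$-finite realization \cite{LS1,LS2,LS3}. Further spaces were excluded in \cite{BL,BLX}.

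Recently, Bai, Liu and Zha \cite{BLZ1} excluded all even-dimensional spheres and all products $K(\Q^s,n)\times K(\Q^t,n+1)$ with $s,t\geq 1$, and announced that $S^{2n}$ can be realized with a $\pi$-infinite fibre. In \cite{BLZ2} they proved that $K(\Q,n)\times K(\Q,n+2)$ has a $\pi$-finite realization exactly when $n=3$, $n=4$ or $n=4m+2$ with $m\geq1$. These results treat particular spaces with homotopy in very few degrees. They leave open whether classifying spaces of $\pi$-finite spaces, or of finite complexes, obey any general law, for instance a restriction on their Whitehead products or their Postnikov invariants.

We show that in any finite range of degrees there is no such law, even for closed manifolds. More precisely, the $\pi$-finite form of Schlessinger's question has a positive answer once a highly connected factor with trivial Postnikov invariants is allowed.

\begin{theorem}\label{thm1}
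Let $Y$ be a simply-connected $\pi$-finite space and let $N\geq1$. Then there exist an $N$-connected closed smooth manifold $M$ and integers $n_1,\dots,n_l>N$ such that
$$\B(M)\simeq_\Q Y\times K(\Q,n_1)\times\dots\times K(\Q,n_l).$$
The manifold $M$ is an iterated bundle of odd-dimensional spheres. In particular, it is rationally elliptic.
\end{theorem}

If the fibre need not be a finite complex, we can also prescribe the parity of the $n_i$.

\begin{theorem}\label{thm2}
Let $Y$ be a simply-connected $\pi$-finite space and let $N\geq1$. Then there exist an $N$-connected $\pi$-finite rational space $X$ and odd integers $n_1,\dots,n_l>N$ such that
$$\B(X)\simeq_\Q Y\times S^{n_1}\times\dots\times S^{n_l}.$$
The same statement holds with even integers $n_i$ and factors $K(\Q,n_i)$.
\end{theorem}

Thus every simply-connected, rationally elliptic closed manifold becomes the classifying space of a $\pi$-finite space, up to rational equivalence, after multiplication by odd-dimensional spheres.

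\begin{remark}
The extra factors cannot be omitted from either theorem, by the non-realization results above. They cannot always be odd-dimensional spheres in Theorem \ref{thm1}, since Gatsinzi \cite{Ga} showed that the classifying space of a rationally non-trivial elliptic space has infinite category.
\end{remark}

\begin{corollary}\label{cor}
Let $N\geq 1$.
\begin{enumerate}
\item For every simply-connected space $Y$ with rational homology of finite type, there is a simply-connected closed smooth manifold $M$ such that the $N$-th Postnikov sections of $\B(M)$ and $Y$ are rationally equivalent.
\item For every finite-dimensional rational graded Lie algebra $\mathfrak g=\mathfrak g_{\geq1}$, there is a simply-connected closed smooth manifold $M$ whose Samelson Lie algebra $\pi_*({\rm aut}_1(M))\otimes\Q$ is the direct product of $\mathfrak g$ and a finite-dimensional abelian Lie algebra concentrated in degrees $\geq N$.
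\end{enumerate}
\end{corollary}

Theorem \ref{thm1} is a counterpart, for the identity component of ${\rm aut}(X)$, of the theorem of Costoya and Viruel \cite{CV} that every finite group is the group of components of ${\rm aut}(X)$ for an elliptic rational space $X$. In form it resembles Vakil's Murphy's law \cite{Va}, where arbitrary singularities occur on moduli spaces up to smooth factors.

The proof has three steps. First, we write down a finitely generated algebra with auxiliary weights whose weight-preserving derivations realize $Y$ exactly. It combines two Rees constructions on the minimal model of $Y$. Second, we modify this algebra so that $Y$ acts trivially on its cohomology in a range of weights. For this we use a truncated, several-variable form of the model of Vigu\'e-Poirrier and Burghelea \cite{VB} for the Borel construction of a free loop space. Third, we take a Segre product with a large exterior or polynomial algebra and truncate its minimal model. A depth argument shows that all new homology classes of derivations come from the last layer of generators, and these classes split off. The depth argument adapts Schlessinger's proof of the rigidity of quotient singularities \cite{Sc}; see \cite{CK} for related comparison theorems. We pass from polynomial to exterior algebras by bounding the number of rows of Schur functors, a device from the theory of twisted commutative algebras \cite{SaSn}.

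\subsection*{Convention.} Vector spaces and algebras are over $\Q$. The spaces $X$ and $Y$ are always simply-connected, with rational homology of finite type.

\subsection*{Organization.} Section 2 gives a criterion for recognizing $\B(X)$ and collects the results we quote. Section 3 carries out the first two steps, and Section 4 carries out the third. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section 5.

\section{Preliminaries}

We follow \cite{FHT} for rational homotopy theory. For a $\Z$-graded vector space $U$, we write $\Lambda U=\bigoplus_j\Lambda^jU$ for the free graded-commutative algebra on $U$, and we call $j$ the wordlength. Our auxiliary commutative differential graded algebras (CDGAs) may have generators of zero or negative degree.

For a CDGA $(\Lambda U,d)$, let $\Der_k(\Lambda U)$ be the space of derivations lowering degree by $k$. Such a derivation $\theta$ is said to have degree $|\theta|=k$. With the differential $D=[d,-]$, the derivations form a differential graded Lie algebra $\Der(\Lambda U)$. Given a basis of $U$, we write $(u,\mu)$ for the derivation sending the basis element $u$ to $\mu$ and the other basis elements to zero. Let $\Der'(\Lambda U)$ consist of the derivations of degree at least two and the cycles of degree one.

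\begin{theorem}[{\cite[\S11]{Su}, \cite[Ch.~VII]{T}}]\label{sul}
Let $X$ be a $\pi$-finite space which is either rational or a finite complex, and let $(\Lambda V,d)$ be its minimal model. Then the Chevalley--Eilenberg cochain algebra $C^*(\Der'(\Lambda V))$ is a Sullivan model for $\B(X)$.
\end{theorem}

Let $R=(\Lambda W,d_R)$ be the minimal model of a $\pi$-finite space $Y$, and let $w_1,\dots,w_n$ be a basis of $W$ in order of non-decreasing degree. A \emph{family over $R$ with fibre $(\Lambda U,d)$} is a CDGA $(R\otimes\Lambda U,\cD)$ such that $\cD|_R=d_R$ and $\cD\equiv d$ modulo $R^+$. For $a\in\Lambda U$, write
$$\cD a\equiv da+\sum_i w_i\,\theta_i(a)\pmod{\Lambda^{\geq2}W\otimes\Lambda U}.$$
Then $\theta_i$ is a derivation of degree $|w_i|-1\geq1$. It is a cycle, because $\cD^2=0$ and $d_R$ is decomposable. We call $\theta_1,\dots,\theta_n$ the \emph{characteristic derivations} of the family.

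\begin{lemma}\label{rec}
Let $X$ and $(\Lambda V,d)$ be as in Theorem \ref{sul}. Suppose that there is a family over $R$ with fibre $(\Lambda V,d)$ whose characteristic derivations represent a basis of $H_{\geq1}(\Der(\Lambda V))$. Then $\B(X)\simeq_\Q Y$.
\end{lemma}

\begin{proof}
Write $\cD=d_R+d+\tau$ with $\tau\in R^+\otimes\Der(\Lambda V)$. We have $R^1=0$, and the components of $\tau$ along $R^2=W^2$ are cycles. Hence $\tau\in R^+\otimes\Der'(\Lambda V)$. The equation $\cD^2=0$ is the Maurer--Cartan equation for $\tau$, so $\tau$ defines a CDGA map $C^*(\Der'(\Lambda V))\to R$. Up to suspension and signs, its linear part is dual to the map $w_i^*\mapsto\theta_i$, which is a quasi-isomorphism by hypothesis. Both algebras are simply-connected Sullivan algebras, so the map itself is a quasi-isomorphism \cite[Prop.~14.13]{FHT}.
\end{proof}

A family is \emph{weighted} by an abelian group $\Gamma$ if $U$ carries an additional $\Gamma$-grading $\wt$ which is preserved by $\cD$, with $R$ placed in weight zero. Weights do not affect signs. The characteristic derivations then lie in the subcomplex $\Der^0(\Lambda U)$ of weight-preserving derivations. The weight $k$ part of a weighted space $U$ is denoted by $U(k)$.

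We shall use three standard facts from algebra.

\smallskip\noindent
\emph{The acyclicity lemma} \cite[Lemme 1.8]{PS}. Let $0\to P_s\to\dots\to P_0$ be a complex of finitely generated free $\Q[t_1,\dots,t_r]$-modules with $s\leq r$. If its homology in positive degrees vanishes after inverting each $t_j$, then its homology in positive degrees vanishes.

\smallskip\noindent
\emph{Priddy's criterion} \cite[Thm.~5.3]{Pr}. Let $A$ be an algebra graded by length, with a finite ordered set of generators of length one. Suppose that certain words of length two are declared standard, and that the words all of whose adjacent pairs are standard form a basis of $A$. Suppose also that each non-standard word of length two is a linear combination of lexicographically smaller standard words. Then $A$ is Koszul, that is, $\Tor^A_j(\Q,\Q)$ is concentrated in length $j$ for all $j$.

\smallskip\noindent
\emph{Schur functors} (see \cite{SaSn}). A Schur functor of degree $\beta$ is a functor $E\mapsto\Phi\otimes_{\Sigma_\beta}E^{\otimes\beta}$ on graded vector spaces, where $\Phi$ is a finite-dimensional graded representation of the symmetric group. Sums of Schur functors form a semisimple tensor category. Evaluation at any $E$ is exact and preserves tensor products. The functor $\Lambda^j$ corresponds to the trivial representation. By Pieri's rule, the tensor product of $\Lambda^j$ with a Schur functor of degree at most $m$ involves only partitions with at most $m+1$ rows. A Schur functor involving only such partitions is zero as soon as it vanishes on an evenly graded space of dimension $m+1$.

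\smallskip
Finally, we recall how algebras with odd generators are realized by manifolds.

\begin{lemma}\label{mfd}
Let $(\Lambda V,d)$ be a minimal Sullivan algebra with $V$ finite-dimensional and concentrated in odd degrees greater than $N\geq1$. Then it is the minimal model of an $N$-connected closed smooth manifold which is an iterated bundle of odd-dimensional spheres.
\end{lemma}

\begin{proof}
The unit sphere bundle of a complex vector bundle of rank $k$ is modelled by adjoining a generator of degree $2k-1$ whose differential represents $c_k$. By induction on $\dim V$, it suffices to prove the following: if $M'$ is a finite complex and $\alpha\in H^{2k}(M';\Q)$, then some non-zero multiple of $\alpha$ is the top Chern class of a bundle of rank $k$.

The map $BU(k)\to\prod_{i\leq k}K(\Z,2i)$ given by the Chern classes has a homotopy fibre with finite homotopy groups. Multiplication by a prime $\ell$ on $K(\Z,2k)$ is zero on reduced mod $\ell$ cohomology, since this cohomology is generated by Steenrod operations on the fundamental class. By induction on the order of the coefficient group, every reduced class with finite coefficients is killed by some multiplication map. Hence a non-zero multiple of the inclusion $K(\Z,2k)\to\prod_iK(\Z,2i)$ lifts through any given finite number of Moore--Postnikov stages. Compose it with a map $M'\to K(\Z,2k)$ representing a multiple of $\alpha$. Since $M'$ is finite-dimensional, we obtain a lift to $BU(k)$.
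\end{proof}

\section{Structural results on weighted families}

From now on, $R=(\Lambda W,d_R)$ is the minimal model of the given $\pi$-finite space $Y$.

\begin{definition}
Let $(R\otimes\Lambda U,\cD)$ be a $\Z$-weighted family, where $U\neq 0$ is finite-dimensional and has positive weights. Let $k_0$ be the largest weight in $U$. The family is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The characteristic derivations represent a basis of $H_{\geq1}(\Der^0(\Lambda U))$.
\item[(A2)] $\cD U\subset R\otimes\Lambda^{\geq2}U$.
\item[(A3)] $|u|+\wt(u)$ is odd for every non-zero homogeneous $u\in U$.
\item[(A4)] There is a homogeneous subspace $U^\circ\subset U^{\rm even}$ with $\cD U^\circ=0$, such that $\Lambda U^\circ\to H(\Lambda U,d)$ is surjective in weights $\leq k_0$.
\end{enumerate}
\end{definition}

For a $\Z^j$-weighted family we use (A1)--(A3) in the same sense, replacing $\wt(u)$ in (A3) by the sum of its coordinates.

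\begin{lemma}\label{lm1}
There is a $\Z^3$-weighted family over $R$, with finitely generated fibre $B$, which satisfies {\rm(A1)--(A3)}. Moreover, the linear form $h(\alpha,\beta,\gamma)=\alpha+\beta+3\gamma$ is positive on the weights of the generators of $B$.
\end{lemma}

\begin{proof}
Let $S=\Lambda(x,y,p,q,\varepsilon)$, where $x,y,p,q$ have degree zero and $|\varepsilon|=1$. Put
$$dq=y\varepsilon,\qquad dp=-x\varepsilon,\qquad dx=dy=d\varepsilon=0.$$
Give $x,y,q,p,\varepsilon$ the weights
$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,-1,1),\quad(0,-1,1),$$
in this order. The element $a=xq+yp$ is a cocycle of weight $(1,0,1)$. We claim that
\begin{equation}\label{HS}
H^0(S)=\Q[x,y,a],\qquad H^1(S)\cong\Q[p,q,a]\,\varepsilon .
\end{equation}
On $S^0=\Q[x,y,p,q]$ we have $d=\varepsilon\Delta$, where $\Delta=y\partial_q-x\partial_p$. After inverting $y$, the ring $S^0$ becomes $\Q[x,y^{\pm1},a][q]$, and the kernel of $\Delta$ is $\Q[x,y^{\pm1},a]$. Since $x$ and $a$ are algebraically independent modulo $y$, this kernel meets $S^0$ in $\Q[x,y,a]$. In the same way, $\nabla=q\partial_y-p\partial_x$ has kernel $\Q[p,q,a]$. The operators $\Delta$ and $\nabla$ generate a locally finite action of $\mathfrak{sl}_2$, so $S^0={\rm im}\,\Delta\oplus\ker\nabla$. This proves (\ref{HS}).

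We now construct the family. Write $d_Rw_i=f_i(w_1,\dots,w_{i-1})$. Choose integers $\nu_i>|w_i|$ inductively, so that $\nu_i>\nu_{j_1}+\dots+\nu_{j_l}$ for every monomial $w_{j_1}\cdots w_{j_l}$ of $f_i$. Put $\gamma_i=\nu_i-|w_i|$. Take new variables $\overline w_i$ of degree $|w_i|$ and weight $(\gamma_i,0,\nu_i)$. Extend the differentials of $R$ and $S$ to $R\otimes S[y^{-1}]\otimes\Lambda(\overline w_1,\dots,\overline w_n)$ by
$$\cD\overline w_i=F_i(a,\overline w):=x\,a^{\nu_i}f_i(a^{-\nu_1}\overline w_1,\dots,a^{-\nu_{i-1}}\overline w_{i-1}).$$
Here $F_i$ is a polynomial, divisible by $xa$, of the same weight as $\overline w_i$. To see that $\cD^2=0$, invert the non-zero-divisor $a$. On the elements $a^{-\nu_i}\overline w_i$, the derivation $\cD$ is then $x$ times a copy of $d_R$.

Set
$$\sigma_i=x^{\gamma_i}q^{\nu_i}w_i,\qquad u_i=y^{-1}(\overline w_i-\sigma_i).$$
Since $f_i$ is homogeneous of degree $|w_i|+1$, we have $F_i(xq,\sigma)=x^{\gamma_i}q^{\nu_i}f_i(w)$. Therefore
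\begin{equation}\label{Du}
\cD u_i=\frac{F_i(xq+yp,\ \sigma+yu)-F_i(xq,\sigma)}{y}-\nu_i\,x^{\gamma_i}q^{\nu_i-1}\varepsilon\,w_i .
\end{equation}
The numerator is divisible by $y$. Thus $\cD$ preserves $R\otimes B$, where $B=S\otimes\Lambda(u_1,\dots,u_n)$, and this is our family.

Every monomial of the numerator in (\ref{Du}) has wordlength at least three in the generators of $B$, so (A2) holds. We have $|u_i|=|w_i|$ and $\wt(u_i)=(\gamma_i,-1,\nu_i)$. Condition (A3) and the positivity of $h$ follow by inspection. Let $J\subset B$ be the ideal generated by the $u_i$. Since $f_i$ is decomposable, (\ref{Du}) gives
\begin{equation}\label{th}
du_i\in J^2,\qquad \theta_j(u_i)\equiv\pm\delta_{ij}\,\nu_i\,x^{\gamma_i}q^{\nu_i-1}\varepsilon\pmod J .
\end{equation}

It remains to prove (A1). A weight-preserving derivation of positive degree kills $x,y,p,q$ for degree reasons. It also kills $\varepsilon$, because $B^0=S^0$ contains no monomial of weight $(0,-1,1)$. So we may compute $H_{\geq1}$ in the subcomplex of $S$-linear derivations. Filter this finite-dimensional complex by the wordlength in the $u_j$ of the values of a derivation. By (\ref{th}), the associated graded differential is induced by that of $S$. Its homology is spanned by the classes $(u_i,s\mu)$, where $\mu=u_{j_1}\cdots u_{j_l}$ and $s\in H(S)$ has weight
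$$(\nu-\delta,\ l-1,\ \nu),\qquad \nu=\nu_i-\nu_{j_1}-\dots-\nu_{j_l},\quad\delta=|u_i|-|\mu| .$$
Such a class has degree $\delta-|s|$. By (\ref{HS}) there are two cases.

If $s=x^\alpha y^\beta a^\gamma$, then $s$ has weight $(\alpha+\gamma,\beta,\gamma)$. Hence $\delta=-\alpha$, and the class has degree at most zero.

If $s=p^\alpha q^\beta a^\gamma\varepsilon$, then $s$ has weight $(\alpha+\gamma,-\alpha-1,\alpha+\beta+\gamma+1)$. This forces $l=\alpha=0$, $\gamma=\gamma_i$ and $\beta=|w_i|-1$. So there is exactly one such class for each $i$.

It follows that $\dim H_{\geq1}(\Der^0(B))\leq n$. Reduction modulo $J$ is a chain map from the $S$-linear derivations to a sum of shifted copies of $S$. By (\ref{th}), the classes of $\theta_1,\dots,\theta_n$ are therefore independent, provided that no element $x^{\gamma_i}q^{\nu_i-1}\varepsilon$ is exact in $S$. Suppose that it equals $dg$, with $g$ homogeneous. Then $x^{\gamma_i}q^{\nu_i}-\nu_iyg$ is a non-zero cocycle of weight $(\gamma_i,0,\nu_i)$. Since $\gamma_i<\nu_i$, there is no such element in $\Q[x,y,a]$. This proves (A1).
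\end{proof}

\begin{lemma}\label{lm2}
There is an admissible family over $R$.
\end{lemma}

\begin{proof}
Start with the family $R\otimes B$ of Lemma \ref{lm1}. For a generator $g$ of $B$, write $h(g)=h(\wt(g))\geq1$. Let $r\geq\max_g h(g)$ be an integer, to be fixed below.

Form the free graded-commutative $R$-algebra on symbols $g_I$, where $I\subset\{1,\dots,r\}$ and $|g_I|=|g|-|I|$, and identify $g_\emptyset$ with $g$. It carries anticommuting, square-zero, $R$-linear derivations $s_1,\dots,s_r$ with $g_I=s_{i_1}\cdots s_{i_j}g$ for $I=\{i_1<\dots<i_j\}$. The differential $\cD$ extends uniquely to a differential which anticommutes with all $s_i$. Adjoin cocycles $t_1,\dots,t_r$ of degree two and put
$$\widetilde\cD=\cD+s,\qquad s=\sum_it_is_i .$$
Then $\widetilde\cD^2=0$. The ideal generated by the $g_I$ with $|I|\geq h(g)$ is stable under each $s_i$. It is also stable under $\cD$. Indeed, in each monomial of $\cD g$ the values of $h$ on the factors add up to $h(g)$. If at least $h(g)$ indices are distributed among these factors, then some factor $g'$ receives at least $h(g')$ of them.

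Dividing by this ideal, we obtain a family $(R\otimes\Lambda U,\widetilde\cD)$, where $U$ has basis
$$t_1,\dots,t_r\quad\text{and}\quad g_I\ \ (|I|<h(g)).$$
It is $\Z^4$-weighted by $\wt(t_i)=(0,0,0,1)$ and $\wt(g_I)=(\wt(g),-|I|)$. Conditions (A2) and (A3) are clear. We regard $h$ as a form on $\Z^4$ through the first three coordinates, and we let $\lambda$ be the sum of $h$ and the last coordinate. Then $\lambda\geq1$ on the weights of $U$.

\smallskip\noindent\emph{Condition {\rm(A1)}.}
The elements of weight $(0,0,0,1)$ in $\Lambda U$ are the linear forms in the $t_i$. Hence weight-preserving derivations of positive degree kill the $t_i$, and we may compute $H_{\geq1}$ in the subcomplex $\mathcal L\subset\Der^0(\Lambda U)$ of $\Q[t]$-linear derivations. The part of $\Lambda U/(t)$ whose last weight coordinate is zero is $B$. Reducing modulo $(t)$ and restricting to $B$ therefore gives a surjective chain map
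$$\rho\colon\mathcal L\to\Der^0(B),$$
which sends characteristic derivations to characteristic derivations. We show that $\ker\rho$ is acyclic.

For a monomial $\mu$ in the generators $g'_{I'}$, let $j(\mu)$ be the sum of the numbers $|I'|$ over its factors. A basis of $\mathcal L$ consists of the derivations $(g_I,t^\alpha\mu)$ such that $\mu$ and $g$ have the same $\Z^3$-weight and $|\alpha|+|I|=j(\mu)$. The kernel of $\rho$ is spanned by those with $j(\mu)>0$. Filter it by the sum of $j(\mu)$ and the wordlength of $\mu$. By (A2), all terms of the differential strictly raise this number, except for
$$(g_I,t^\alpha\mu)\longmapsto\sum_{i\in I}\pm(g_{I\setminus i},\,t_it^\alpha\mu).$$
Fix $g$ and $\mu$. We have $j(\mu)<h(g)$, so every $I$ with $|I|\leq j(\mu)$ occurs. The resulting complex is the strand $|I|+|\alpha|=j(\mu)$ of the Koszul complex on $t_1,\dots,t_r$, which is exact when $j(\mu)>0$. Hence $\rho$ is a quasi-isomorphism, and (A1) holds for the $\Z^4$-weights.

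\smallskip\noindent\emph{Reduction to a single weight.}
The set $\Sigma\subset\Z^4$ of weights of $U$ does not depend on $r$. Consider the open cone of real linear forms $\omega$ for which there is a $\kappa>0$ with $\kappa\lambda<\omega<2\kappa\lambda$ on $\Sigma$. Let $\sigma\in\Sigma$, and let $\sigma'$ be a sum of elements of $\Sigma$. If $\omega(\sigma')=\omega(\sigma)$ for some $\omega$ in the cone, then $\lambda(\sigma')<2\lambda(\sigma)$, which leaves finitely many pairs $(\sigma,\sigma')$. So, outside finitely many hyperplanes, $\omega(\sigma')=\omega(\sigma)$ implies $\sigma'=\sigma$. The remaining open cone contains arbitrarily large balls, and hence contains a form $\omega$ with odd integer coefficients.

Use $\omega$ as a $\Z$-valued weight. It is positive on $U$ and gives the same complex $\Der^0(\Lambda U)$, and (A1)--(A3) continue to hold. The number $k_0=\max\omega(\Sigma)$ does not depend on $r$. We now fix $r=k_0\max_gh(g)$. A monomial of $\omega$-weight at most $k_0$ has at most $k_0$ factors, so the value of $h$ on it is at most $r$.

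\smallskip\noindent\emph{Condition {\rm(A4)}.}
Let $U^\circ$ be spanned by the generators with $\lambda=1$, namely the $t_i$ and the $g_I$ with $|I|=h(g)-1$. They have even degree by (A3). They are killed by $\widetilde\cD$, since $\widetilde\cD$ is decomposable and preserves $\lambda$.

Give $g_I$ the homological degree $h(g)-1-|I|$, and give $t_i$ the homological degree zero. Then $s$ lowers homological degree by one, and $\Lambda U^\circ$ is the part of homological degree zero. The complex $(\Lambda U,s)$ is the graded symmetric algebra over $\Q[t]$ on a sum of truncated Koszul complexes, one for each $g$. After inverting any $t_i$, each of these is homotopy equivalent to a projective module in homological degree zero. In characteristic zero, the same then holds for $(\Lambda U,s)$.

For $k\leq r$, the part of $(\Lambda U,s)$ on which $h=k$ is a complex of finitely generated free $\Q[t]$-modules of length at most $r$. By the acyclicity lemma, every $s$-cycle in it lies in $\Lambda U^\circ+{\rm im}\,s$.

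Now let $\xi$ be a homogeneous cocycle for the fibre differential $d+s$, with $h(\xi)\leq r$. The operator $s$ preserves the number of factors $g_I$, and $d$ raises it. So the component of $\xi$ with the fewest such factors is an $s$-cycle. Write it as $\xi^\circ+s\xi'$, where $\xi^\circ\in\Lambda U^\circ$ and both $\xi^\circ$ and $\xi'$ have that same number of factors. Replacing $\xi$ by $\xi-\xi^\circ-(d+s)\xi'$ raises the least number of factors. This number is bounded by $h(\xi)$, so the process stops, and (A4) follows.
\end{proof}

\section{Structural results on Segre products}

Fix an admissible family $(R\otimes\Lambda U',\cD)$, with largest weight $k_0$ and with $U^\circ\subset U'$ as in (A4). Fix an odd integer $b\geq3$ and an integer
\begin{equation}\label{m}
m\in\{bk_0+b-2,\ bk_0+b-1\}.
\end{equation}
Multiply all weights of $U'$ by $b$. The weights of $U'$ now lie between $3$ and $m-1$. Let $Z$ be a vector space of dimension $m+1$, of weight one and of even degree $\zeta$. Put
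$$U=U'\oplus Z,\qquad C=\Lambda U,\qquad \cD Z=0 .$$
The family $R\otimes C$ satisfies (A2) and (A3).

Let $E\neq0$ be a finite-dimensional vector space of weight zero, concentrated in a single degree $c$ of either parity, and put $\cD E=0$. Set
$$T=C\otimes\Lambda E,\qquad A=\bigoplus_{k\geq0}C(k)\otimes\Lambda^kE\ \subset\ T .$$
The algebra $A$ is the Segre product of $C$ and $\Lambda E$, and $\cD$ preserves $R\otimes A$. We call the wordlength in $U$ the \emph{length}, and the wordlength in $E$ the \emph{$E$-degree}. On $A$ the weight equals the $E$-degree.

We first ignore the differential of $A$. The next lemma is a weighted form of the fact that Segre products of Koszul algebras are Koszul \cite{BF}.

\begin{lemma}\label{kos}
There is a surjective quasi-isomorphism $\varphi\colon(\Lambda V,d_0)\to(A,0)$, where $V$ is graded by degree, weight and length, and $d_0$ and $\varphi$ preserve weight and length, with the following properties.
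\begin{enumerate}
\item The differential $d_0$ is quadratic. The length one part of $V$ is $V_1=\bigoplus_kU(k)\otimes\Lambda^kE$, and $\varphi$ kills the generators of greater length.
\item Each $V(k)$ is a Schur functor of degree $k$ in $E$, and $d_0$ and $\varphi$ are natural.
\item For each non-zero homogeneous $v\in V(k)$ there are homogeneous elements $u_1,\dots,u_j$ of $U'$ or $Z$, with weights adding up to $k$, such that
$$|v|=1+kc+\sum_{i}(|u_i|-1).$$
In particular, $|v|\equiv1+k(c+1)\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose ordered homogeneous bases of $U$ and $E$. The algebra $A$ is generated by the elements $u\otimes e_{i_1}\cdots e_{i_k}$, where $k=\wt(u)$ and the indices are non-decreasing (increasing if $c$ is odd). Order these generators lexicographically, first by $u$ and then by the indices. Call a word in them standard if its letters from $U$ are in non-decreasing order, its letters from $E$ are in non-decreasing order, and no odd letter is repeated. This is a condition on adjacent pairs of generators, and the standard words form a basis of $A$. A non-standard pair has product zero, or is equal up to sign to the standard pair obtained by sorting its letters, which is lexicographically smaller. By Priddy's criterion, $A$ is Koszul.

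Construct a minimal model $(\Lambda V,d_0)$ of $(A,0)$ by induction on the weight. We do this in the semisimple category of Schur functors and then evaluate at $E$, which gives (2). The model has an additional homological grading, with $A$ in degree zero and $d_0$ of degree $-1$. By minimality, $\Tor^A(\Q,\Q)$ is the free graded-commutative algebra on the suspension of $V$. Since $A$ is Koszul, generators of length $j$ have homological degree $j-1$. A monomial of length $j$ and wordlength $l$ in $V$ thus has homological degree $j-l$, and (1) follows.

The differential $d_0$ is injective on the generators of length at least two. If $v'v''$ occurs in $d_0v$, then $|v|-1=(|v'|-1)+(|v''|-1)$. So the formula in (3) follows by induction on the length, and the congruence follows from (A3).
\end{proof}

We assign $E$-degree $k$ to $V(k)$. Next we restore the differential.

\begin{lemma}\label{lift}
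There is a weighted family $(R\otimes\Lambda V,\cD)$, with $\cD=d_R+d_0+\delta$, such that:
\begin{enumerate}
\item the $R$-linear derivation $\delta$ strictly raises both the length and the wordlength in $V$;
\item $\varphi\colon R\otimes\Lambda V\to R\otimes A$ commutes with $\cD$, and the map of fibres $(\Lambda V,d)\to(A,d)$ is a quasi-isomorphism;
\item $\cD v=0$ for all $v\in V^\circ:=\bigoplus_k(U^\circ\oplus Z)(k)\otimes\Lambda^kE\subset V_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cD=d_R+\delta_A$ on $R\otimes A$. By (A2), $\delta_A$ strictly raises length. Choose a homogeneous linear section $\iota\colon A\to\Lambda V_1$ of $\varphi$. Choose a contracting homotopy $\psi$ of $(\ker\varphi,d_0)$ which preserves weight and length and lowers wordlength by one. Extend both $R$-linearly. Then $\psi$ is also a contracting homotopy for $d_R+d_0$ on $R\otimes\ker\varphi$.

Suppose that $\cD$ has been defined on the generators of weight less than $k$. Let $v\in V(k)$ be a homogeneous basis element of length $j$, and put
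$$\xi=d_0v+\iota\delta_A\varphi(v).$$
This element has wordlength at least two, so $\cD\xi$ is defined. We have $\varphi\xi=\cD\varphi(v)$, and hence $\varphi\cD\xi=0$. Since $d_R\delta_A\varphi(v)=-\delta_A^2\varphi(v)$, we get
$$\cD\xi=\delta\xi-\iota\delta_A^2\varphi(v).$$
Thus $\cD\xi$ is a cocycle in $R\otimes\ker\varphi$, all of whose terms have wordlength at least three and length greater than $j$.

Let $\xi'$ be the component of $\cD\xi$ of least length. Then $(d_R+d_0)\xi'=0$, so $\xi'=(d_R+d_0)\psi\xi'$. Replace $\xi$ by $\xi-\psi\xi'$. The correction has wordlength at least two and length greater than $j$, and it does not change $\varphi\xi$. The new value of $\cD\xi$ is the old value minus $\xi'+\delta\psi\xi'$. It still has wordlength at least three, and its least length has increased. Lengths in weight $k$ are at most $k$, so after finitely many steps we reach $\cD\xi=0$. Define $\cD v=\xi$.

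This gives (1) and the first assertion of (2). The second follows from the length filtration, which is finite in each weight. For (3), choose the basis of $V$ to contain a basis of $V^\circ$. For these basis elements the initial $\xi$ is zero.
\end{proof}

To compare the derivations of $\Lambda V$ and $C$, we use K\"ahler differentials. Let $\chi$ be the derivation of $T$ given by $\chi(u)=\wt(u)u$ on $U$ and $\chi(e)=-e$ on $E$. It commutes with $d$ and vanishes on $A$. So there is a sequence of differential graded $T$-modules with zero composite,
\begin{equation}\label{P}
T\otimes_{\Lambda V}\Omega_{\Lambda V}\longrightarrow\Omega_T\longrightarrow T,
\end{equation}
where the first map is induced by $\varphi$ and the second is contraction with $\chi$. Let $P$ be its total complex. Up to shifts of degree, $P$ is the free $T$-module on $G=\bigoplus_{p\geq-1}G_p$, where
$$G_{-1}=\Q,\qquad G_0=Z\oplus E,\qquad G_p=V(p)\oplus U(p+1)\quad(p\geq1).$$
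The differential of $P$ preserves weight and $E$-degree. It sends $G_p$ into $T\otimes G_{<p}$, because the differentials of $V$ and $U$ are decomposable.

Let $P^0$ be the complex obtained in the same way from $(\Lambda V,d_0)$ and $(T,0)$. Put
$$\cO=\Lambda(Z\oplus E)=T/(U'),\qquad (F,\partial)=\cO\otimes_TP^0,\qquad F_p=\cO\otimes G_p .$$
The only generators of $\Lambda V$ with non-zero image in $\cO$ are those in $V(1)=Z\otimes E$. Since $d_0$ is quadratic, inspection of (\ref{P}) shows that $\partial F_p\subset F_{p-1}$.

\begin{lemma}\label{ex}
If $\dim E$ is sufficiently large, then the subcomplex of $\Hom_\cO(F,\cO)$ spanned by the homogeneous maps which do not raise the $E$-degree is exact at $\Hom(G_p,\cO)$ for all $p<m$. The bound on $\dim E$ does not depend on $c$.
\end{lemma}

\begin{proof}
Suppose first that $c$ is even. Let $z\in Z$ and $e\in E$ be basis elements, and put $f=z\otimes e\in V(1)$. We claim that the localization $F_f$ is acyclic.

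The algebra $A_f$ is obtained by inverting $f$ in the free graded-commutative algebra on the elements $u\,e^{\wt(u)}$ and $e'/e$. Here $u$ runs over the basis of $U$, and $e'\neq e$ runs over the basis of $E$. Moreover, $T_f=A_f[e^{\pm1}]$. Hence the sequence
$$0\to T_f\otimes_{A_f}\Omega_{A_f}\to\Omega_{T_f}\xrightarrow{\ \chi\ }T_f\to0$$
is exact. The map $((\Lambda V)_f,d_0)\to(A_f,0)$ is a quasi-isomorphism between semifree CDGAs over $\Q[f^{\pm1}]$. By the homotopy invariance of the cotangent complex, it induces a quasi-isomorphism $A_f\otimes_{\Lambda V}\Omega_{\Lambda V}\to\Omega_{A_f}$. Thus $P^0_f$ is acyclic. It is a complex of free $T_f$-modules, bounded below in homological degree, so it is contractible. Tensoring with $\cO_f$ proves the claim.

Now fix $q<m$, and let $H_q(\alpha,\beta)$ be the part of $H_q(F)$ of weight $\alpha$ and $E$-degree $\beta$. Take for $E$ an evenly graded space of dimension $m+1$. Then $\cO$ is a polynomial ring and $H_q(F)$ is a finitely generated $\cO$-module. By the claim, it is killed by a power of the ideal generated by $Z\otimes E$. So there is an integer $\gamma$, which we take to work for all $q<m$, such that
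\begin{equation}\label{van}
H_q(\alpha,\beta)=0\qquad\text{whenever }\alpha\geq\gamma\text{ and }\beta\geq\gamma .
\end{equation}
By Lemma \ref{kos}(2), $H_q(\alpha,\beta)$ is a Schur functor of $E$. It is a subquotient of $\Lambda Z\otimes\Lambda E\otimes G_q$, and $G_q$ is a sum of Schur functors of degree at most $m$. So it involves only partitions with at most $m+1$ rows. Consequently (\ref{van}) holds, with the same $\gamma$, for $E$ of any dimension and either parity.

Assume that $\dim E\geq\max(\gamma,m+1)$. There is a spectral sequence
$$\Ext^i_\cO(H_q(F),\cO)\Longrightarrow H^{i+q}(\Hom_\cO(F,\cO)),\qquad q\geq-1 .$$
It therefore suffices to show that, for $i\leq m$ and $q<m$, every non-zero homogeneous element of $\Ext^i_\cO(H_q(F),\cO)$ raises the $E$-degree.

Let $H'\subset H_q(F)$ be the submodule of elements of weight at least $\gamma$. The quotient $H_q(F)/H'$ is killed by the $\gamma$-th powers of a basis of $Z$. These form a central regular sequence of length $m+1$ in $\cO$, so $\Ext^i_\cO(H_q(F)/H',\cO)=0$ for $i\leq m$.

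By (\ref{van}), $H'$ is concentrated in $E$-degrees less than $\gamma$. If $c$ is even, the same argument with $E$ in place of $Z$ gives $\Ext^i_\cO(H',\cO)=0$ for $i\leq m$. If $c$ is odd, duality in the exterior algebra gives $\cO\cong\Hom_{\Lambda Z}(\cO,\Lambda Z\otimes\Lambda^{\dim E}E)$, and hence
$$\Ext^i_\cO(H',\cO)\cong\Ext^i_{\Lambda Z}(H',\Lambda Z\otimes\Lambda^{\dim E}E).$$
Every non-zero homogeneous element on the right raises the $E$-degree by more than $\dim E-\gamma\geq0$.
\end{proof}

Let $\Lambda V(\leq m)$ be the sub-CDGA of $(\Lambda V,d)$ generated by the $V(k)$ with $k\leq m$. Let
$$\cK=\bigoplus_{k\leq m}\Hom\big(V(k),A(\leq k)\big)$$
be the complex of $\varphi$-derivations $\Lambda V(\leq m)\to A$ which do not raise weight. The elements of $V(m)$ occur in the differential of no generator of $\Lambda V(\leq m)$. So $\cT=\Hom(V(m),A(\leq m))$ is a subcomplex of $\cK$, with differential induced by that of $A$.

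\begin{lemma}\label{key}
Let $\dim E$ be as in Lemma \ref{ex}. Then $\theta\mapsto(\theta\otimes1)\circ\varphi$ induces an injection
$$H_{\geq1}(\Der^0(C))\longrightarrow H_{\geq1}(\cK),$$
whose cokernel is spanned by the image of $H_{\geq 1}(\cT)$.
\end{lemma}

\begin{proof}
We use a superscript $-$ for the span of those homogeneous maps which lower the weight and the $E$-degree by one and the same non-negative integer. Put
$$\cZ=\Hom_T(T\otimes G_{\leq m},T)^-=\bigoplus_{p=-1}^m\Hom(G_p,T)^- .$$
The space $U$ has $E$-degree zero and $E$ has weight zero. Hence, by (\ref{P}), $\cZ$ is the total complex of
$$\Q\xrightarrow{\ \chi\ }\cN\longrightarrow\cK,\qquad\cN=\Der^0(C)\oplus{\rm End}(E).$$
Filter $\cZ$ by $p$. Since $G_m=V(m)$, the last term of this filtration is $\cT$. As $T=\Lambda U'\otimes\cO$, the first page of the spectral sequence is
$$\mathsf E_1^p=\Hom\big(G_p,\ H(\Lambda U',d)\otimes\cO\big)^- .$$
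Its differential is induced by the component $\partial_1\colon G_p\to T\otimes G_{p-1}$ of the differential of $P$. The coefficients of $\partial_1$ have weight at most two, so they lie in the subalgebra $\cO\subset T$.

The length-preserving part of $\partial_1$ is $\partial$. The rest strictly raises length, by (A2) and Lemma \ref{lift}(1). Since weight equals length on $\cO$, the map $\partial$ preserves the quantity ``weight minus length'' on $G$, and $\partial_1-\partial$ strictly lowers it. Filter $\mathsf E_1$ by this quantity. The associated graded complex is a direct sum of homogeneous pieces of $\Hom_\cO(F_{\leq m},\cO)$, none of which raises the $E$-degree. By Lemma \ref{ex}, we get $\mathsf E_2^p=0$ for all $p<m$.

It follows that $H(\cT)\to H(\cZ)$ is surjective. This map factors through $H(\cK)$. The quotient $\cZ/\cK$ is quasi-isomorphic to a shift of $\cN/\Q\chi$, so the long exact sequence of the pair $(\cZ,\cK)$ breaks into short exact sequences
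$$0\to H(\cN/\Q\chi)\to H(\cK)\to H(\cZ)\to0 .$$
Finally, $\cN/\Q\chi\cong\Der^0(C)\oplus\mathfrak{sl}(E)$ as complexes, with $\mathfrak{sl}(E)$ in degree zero. Both assertions follow.
\end{proof}

\section{Proofs of the main theorems}

The two theorems come from one construction, with different parities of $c$.

Fix $Y$ and $N$, and take an admissible family $R\otimes\Lambda U'$ from Lemma \ref{lm2}. Let $L_0$ be the largest absolute value of a degree in $U'$, and put $L=1+k_0(2L_0+1)$. We choose the parameters of Section 4 in the following order:
\begin{enumerate}
\item an odd integer $b>L+2$, and either value of $m$ in (\ref{m});
\item an even integer $\zeta>N+m+L$;
\item the dimension of $E$, as in Lemma \ref{ex};
\item a sufficiently large integer $c>N+m\zeta+m+L$, of either parity.
\end{enumerate}
Here is the further requirement on $c$. By Lemma \ref{kos}(3), there is a constant $L'$, independent of $c$, such that each monomial of weight $k$ in $\Lambda V(\leq m)$ has degree within $kL'$ of $kc$. We require $c>N+(2m+1)L'$. Then all generators have degree greater than $N$. Moreover, a derivation of $\Lambda V(\leq m)$ raising weight by $j\geq1$ has degree at most $-jc+(2m+j)L'<0$.

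Thus $(\Lambda V(\leq m),d)$ is a finitely generated minimal Sullivan algebra with generators of degree greater than $N$.

\begin{lemma}\label{main}
Let $X$ be a rational space or a finite complex with minimal model $(\Lambda V(\leq m),d)$. Then
$$\B(X)\simeq_\Q Y\times K(\Q,n_1)\times\dots\times K(\Q,n_l)$$
for some integers $n_j>N$. If $c$ is even, then $n_j\equiv m\pmod2$ for all $j$.
\end{lemma}

\begin{proof}
We first check that $R\otimes C$ satisfies (A1). The complex $\Der^0(C)$ is the direct sum of $\Der^0(\Lambda U')$, of ${\rm End}(Z)$ in degree zero, and of the complexes $\Lambda^jZ\otimes\Der^{-j}(\Lambda U')$ for $j\geq1$. Here $\Der^{-j}$ denotes the derivations lowering weight by $j$. These last complexes lie in degrees at most $L-j\zeta<0$, so (A1) holds.

Composition with $\varphi$ maps the derivations of $\Lambda V(\leq m)$ which do not raise weight to $\cK$. This map is a quasi-isomorphism, as one sees by filtering by the weights of the generators, because $\varphi\colon\Lambda V(\leq m)\to A$ is a quasi-isomorphism in weights $\leq m$. The derivations raising weight have negative degree. Hence
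$$H_{\geq1}(\Der(\Lambda V(\leq m)))\cong H_{\geq1}(\cK).$$

The family of Lemma \ref{lift} restricts to a family $(R\otimes\Lambda V(\leq m),\cD)$. Its characteristic derivations $\widetilde\theta_i$ satisfy $\varphi\widetilde\theta_i=(\theta_i\otimes1)\varphi$, where the $\theta_i$ are those of $R\otimes C$. By Lemma \ref{key}, the classes of the $\widetilde\theta_i$ are independent, and they can be completed to a basis of $H_{\geq1}(\cK)$ by classes from
$$H(\cT)=\Hom\big(V(m),H(A)(\leq m)\big).$$
Since $m<b(k_0+1)$, condition (A4) shows that $\Lambda(U^\circ\oplus Z)\to H(C)$ is surjective in weights $\leq m$. Therefore $\Lambda V^\circ\to H(A)$ is surjective in these weights. So we can complete $\widetilde\theta_1,\dots,\widetilde\theta_n$ to a basis of $H_{\geq1}(\Der(\Lambda V(\leq m)))$ by cycles
$$\eta_j=(v_j,\mu_j),\qquad j=1,\dots,l,$$
where $v_j$ is a homogeneous basis element of $V(m)$ and $\mu_j\in\Lambda V^\circ$ is a monomial of weight at most $m$.

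Put $n_j=|\eta_j|+1$ and $R'=R\otimes(\Lambda(w'_1,\dots,w'_l),0)$, where $|w_j'|=n_j$. On $R'\otimes\Lambda V(\leq m)$ define
$$\cD'=\cD+\sum_jw'_j\,\eta_j .$$
On the subalgebra $R'\otimes\Lambda V(<m)$ we have $\cD'=\cD$. For $v\in V(m)$, the element $\cD v$ lies in this subalgebra by Lemma \ref{lift}(1). Each $\eta_j(v)$ lies in it as well, and is a $\cD$-cocycle by Lemma \ref{lift}(3). Therefore $(\cD')^2=0$. We have obtained a family over $R'$ whose characteristic derivations are the $\widetilde\theta_i$ and the $\eta_j$. Lemma \ref{rec}, applied to $R'$, gives the stated product decomposition.

It remains to estimate the degree of $\eta=(v,\mu)$, for $\eta$ among the $\eta_j$. In the formula of Lemma \ref{kos}(3) for $|v|$, at most $k_0$ of the elements $u_i$ lie in $U'$, and their total weight is at most $bk_0$. So the number $\beta$ of those lying in $Z$ satisfies $b-2\leq\beta\leq m$. Let $m'\leq m$ be the weight of $\mu$, and let $\beta'\leq m$ be the number of its letters from $Z$. It has at most $k_0$ letters from $U'$. Hence
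$$|\eta|=(m-m')c+(\beta-\beta')\zeta-\beta+\epsilon,\qquad -L\leq\epsilon\leq L .$$
If $m'=m$ and $\beta\leq\beta'$, then $|\eta|\leq L-(b-2)<0$. This is impossible, since $\eta$ has positive degree. If $m'=m$ and $\beta>\beta'$, then $|\eta|\geq\zeta-m-L>N$. If $m'<m$, then $|\eta|\geq c-m\zeta-m-L>N$. Thus $n_j>N$ for all $j$.

Finally, suppose that $c$ is even. Then $V^\circ$ is evenly graded, and $|v_j|\equiv m+1\pmod 2$ by Lemma \ref{kos}(3). Hence $n_j=|v_j|-|\mu_j|+1\equiv m\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $c$ odd. By Lemma \ref{kos}(3), all generators of $\Lambda V(\leq m)$ have odd degree. By Lemma \ref{mfd}, this algebra is the minimal model of an $N$-connected closed smooth manifold $M$ which is an iterated bundle of odd-dimensional spheres. Now apply Lemma \ref{main} to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $c$ even, and let $X$ be the rational space with minimal model $\Lambda V(\leq m)$. The two values of $m$ in (\ref{m}) have opposite parities. With the odd value, all $n_j$ in Lemma \ref{main} are odd, and then $K(\Q,n_j)\simeq_\Q S^{n_j}$. The even value gives the last assertion.
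\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), apply Theorem \ref{thm1} to the $N$-th Postnikov section of $Y$. The extra factor is $N$-connected, so it does not affect this section. For (2), apply Theorem \ref{thm1} to the rational space with minimal model $C^*(\mathfrak g)$, whose homotopy Lie algebra is $\mathfrak g$, and use the equivalence $\Omega\B(M)\simeq{\rm aut}_1(M)$.
\end{proof}

\begin{remark}
The construction controls the connectivity of the extra factor and, in Theorem \ref{thm2}, its parity. It gives no useful bound on its rank. It does not characterize the spaces $Y$ which are realized with no extra factor, and we make no claim about realization by $\pi$-infinite spaces.
\end{remark}

\end{document}
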